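\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\near}{\operatorname{near}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\title{Chips without Logical Constraints:\\ Torso Modulators for Arbitrary Hereditary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
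Several structural graph parameters ask for a vertex set $X$ such that every
component of $G-X$ lies in a class $\cH$ and the torso of $X$ is simple.
Fomin, Golovach, Morelle, and Thilikos showed that such a set with a planar
torso can be found in polynomial time when $\cH$ is hereditary, recognizable
in polynomial time, and definable in counting monadic second-order logic
(CMSO). They asked whether definability is necessary. It is the assumption
that allows a large component to be replaced by a small representative.
Without it, one vertex can lie in unboundedly many maximal candidate components.

We prove that definability is not necessary, for planar torsos or for torsos
in any other minor-closed class. For every minor-closed class $\cG$, one
polynomial-time algorithm finds a set $X$ with torso in $\cG$ for all
hereditary classes $\cH$, using only a membership oracle for $\cH$.

The proof adapts the recent theory of important chips, which combines minimum
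cut sequences with finite-state replacement. We apply the replacement to the
torso instead of the component. This shows that, in a maximal modulator,
components with movable boundaries interact only in groups of bounded size.
\end{abstract}

\tableofcontents

\section{Introduction}

Modulators are a basic way to measure how far a graph is from a
well-understood class. The \emph{torso} of a set $X\subseteq V(G)$ is obtained
from $G[X]$ by completing the neighborhood of each component of $G-X$ to a
clique. For graph classes $\cG$ and $\cH$, we call $X$ a
\emph{$(\cG,\cH)$-modulator} if its torso lies in $\cG$ and every component of
$G-X$ lies in $\cH$. Bounding the order, the treedepth, or the treewidth of
the torso gives vertex deletion to $\cH$, elimination distance to
$\cH$~\cite{BD16}, and $\cH$-treewidth~\cite{EGHK21}.

Fomin, Golovach, Morelle, and Thilikos~\cite{FGMT25} went beyond torsos of
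bounded treewidth. In their problem \textsc{$\cH$-Planarity}, the class $\cG$
consists of the planar graphs. They gave a polynomial-time algorithm for every
class $\cH$ that is hereditary (closed under induced subgraphs), recognizable
in polynomial time, and CMSO-definable. The resulting modulators yield
algorithms for coloring, counting perfect matchings, and approximating
independent sets.

They also examined the three hypotheses. The problem can become NP-hard if
heredity or polynomial-time recognition is dropped. Definability is used in
their first step, a reduction to highly connected graphs~\cite{LRSZ18}, and
they left open whether it is needed at all \cite[Sections~1.1 and~9]{FGMT25}.

\subsection{Our results}

We answer this question for every minor-closed class of torsos.

\begin{theorem}\label{thm:main}
For every minor-closed class $\cG$, there is a polynomial-time algorithm that,
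given a graph $G$ and a membership oracle for a hereditary class $\cH$, finds
a $(\cG,\cH)$-modulator of $G$ or correctly reports that none exists. The
algorithm does not depend on $\cH$.
\end{theorem}

\paragraph{Planarity and other torso parameters.}
For a graph parameter $\mathsf p$, let $\cH\text{-}\mathsf p(G)$ be the least
value of $\mathsf p$ on the torso of a set $X$ such that all components of
$G-X$ lie in $\cH$. If $\mathsf p$ is minor-monotone, then the graphs with
$\mathsf p\le k$ form a minor-closed class. This gives the following.

\begin{corollary}
Let $\cH$ be hereditary and recognizable in polynomial time. Then
\textsc{$\cH$-Planarity} is solvable in polynomial time. More generally, for
every minor-monotone parameter $\mathsf p$ and every fixed $k$, one can decide
in polynomial time whether $\cH\text{-}\mathsf p(G)\le k$.
\end{corollary}

Here $\mathsf p$ may be, for instance, the Euler genus or the Hadwiger number.
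The class $\cH$ may be given by an algebraic or metric condition, such as a
fixed integer bound on the largest eigenvalue or on the
bandwidth~\cite{Saxe80}. There is no need to ask whether the condition can be
expressed in a logic.

\paragraph{Dependence on the torso class.}
The exponent in Theorem~\ref{thm:main} depends on $\cG$. This is to be
expected. An absolute exponent would make vertex deletion to perfect graphs,
which is W[2]-hard~\cite{HHJKV13}, non-uniformly fixed-parameter tractable.
Some constants of the algorithm come from well-quasi-ordering. We therefore
prove that the algorithm exists for each $\cG$, but we do not construct it
from a description of $\cG$.

\subsection{Why can definability be dropped?}

Our starting point is the work of Bla\v{z}ej, Jana, Olkowski, Ramanujan, and
Strulo on \emph{important chips}~\cite{BJORS26}. A chip is the source side of
a small minimal cut that satisfies a hereditary property. They show that, for
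a CMSO property, only boundedly many chips are maximal. Their proof locates a
chip relative to a nested sequence of minimum cuts, and replaces a part of the
chip by a finite-state representative.

The bound is false without definability. Let $W_{\ell,i,j}$ consist of three
paths of lengths $\ell,i,j$ with a common end $s$, with a triangle attached to
the other end of the first path. Let $\cH$ consist of the induced subgraphs of
the graphs $W_{\ell,i,j}$ with $i+j\le\ell$. Now attach the first path and its
triangle to a vertex $s$ of a very long cycle. Cutting the cycle on both sides
of $s$ gives at least $\ell-1$ maximal source sides in $\cH$. The two cut
vertices can slide, and $\cH$ imposes a trade-off between their positions. If
neighboring components could pass such trade-offs along, we would face a
constraint system with large domains on a grid.

What prevents this is that membership of the \emph{torso} in $\cG$ is always
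finite-state. By heredity, a component can be split by moving a cut of it into
$X$. Only the torso can object, and we show that it cannot object everywhere
along a long chain of interacting components. Thus we keep the cut-sequence
argument of~\cite{BJORS26} and move the replacement to the torso.

\subsection{Roadmap of the proofs}

We call the complement $U$ of a modulator the hidden set, and we call its
components chips. We may assume that $U$ is \emph{irredundant}, meaning that
no proper subset of $U$ gives a torso in $\cG$. The structural part of the
proof uses only this assumption and never refers to $\cH$.

\subsubsection{The combinatorial bound}
Two chips form a \emph{link} if they enter a region from opposite ends and the
region carries as many disjoint paths as each end has vertices. We first show
that a tree of links in an irredundant set has bounded size. The proof embeds
one large tree of links in a larger one by well-quasi-ordering. Some link is
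stretched by the embedding, and an unused chip on its route shows that an end
of that link need not be hidden.

Next we examine a region containing part of the boundary of a chip. We select
boundedly many vertices, called \emph{pins}, from a minimum cut sequence of
the region. Either a cut measure decreases, or the pins contain a cut outside
$U$, or they reveal a link. Repeating this gives pins that enclose each chip,
together with boundedly many others, by vertices outside $U$.

\subsubsection{The algorithm}
We use dynamic programming over the connected sets with few neighbors. In each
such set, the pins produce a family of regions with bounded overlap. For every
region we keep one solution per finite-state context. These solutions can be
recorded with boundedly many vertex colors. Choosing among them is then a
minor-closed problem on colored graphs.

\subsection{Related work on torso modulators}

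\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Work} & \textbf{Torso} & \textbf{Hereditary class $\cH$} & \textbf{Result}\\
\midrule
\cite{AKL22} & bounded treedepth or treewidth & CMSO, FPT deletion & FPT\\
\cite{JKW23} & bounded treewidth & FPT deletion & FPT $5$-approximation\\
\cite{FGMT25} & bounded planar treedepth or treewidth & CMSO, FPT deletion & FPT\\
\cite{FGMT25} & planar & CMSO, recognition in P & polynomial\\
\midrule
This paper & any minor-closed class & recognition in P & polynomial\\
\bottomrule
\end{tabular}
\caption{Algorithms for torso modulators. The first three rows also assume
closure under disjoint union. FPT stands for fixed-parameter tractable.}
\end{table}

\noindent\textbf{Torsos of bounded treewidth.}
Agrawal et al.~\cite{AKL22} reduce elimination distance and $\cH$-treewidth to
vertex deletion when $\cH$ is CMSO-definable. Jansen, de Kroon, and
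W\l{}odarczyk~\cite{JKW23} approximate $\cH$-treewidth without definability.
For a fixed treewidth bound, trade-offs between components can be followed by
dynamic programming over all small separators, in the style of~\cite{ACP87}.
Our algorithm has the same outer loop. The difficulty lies in the parts of the
torso that have no small separators.

\medskip\noindent\textbf{Colorful minors.}
Protopapas, Thilikos, and Wiederrecht~\cite{PTW25} study modulators for which
every remaining component misses a color. Lemma~\ref{lem:colors} is a direct
application of their results. Lemma~\ref{lem:rigid} is a form of the
hypergraph theorem of Robertson and Seymour~\cite{RS10}, and we include a
short derivation from the colored version.

\medskip\noindent\textbf{Pumping along linked cuts.}
Contracting disjoint paths between two cuts of the same finite-state type is a
classical way to bound obstructions~\cite{Lag98}. Our greedy division of a cut
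sequence resembles the use of factorization forests in~\cite{BP16}. The
minimum cut sequence, the induction on the budget and the cut value, and the
choice of representatives relative to a context follow~\cite{BJORS26}.

\subsection{Organization and reading guide}

\begin{center}
\begin{tabular}{@{}ll@{}}
\textbf{Section} & \textbf{Contents}\\ \hline
\ref{sec:prelim} & Notation and the three results we import.\\
\ref{sec:structure} & The bound on link trees and the construction of pins.\\
\ref{sec:algorithm} & The proof of Theorem~\ref{thm:main}.\\
\ref{sec:conclusion} & Open problems.\\
\ref{app} & Two deferred proofs about minor models.
\end{tabular}
\end{center}
Section~\ref{sec:algorithm} needs only Theorem~\ref{thm:pins} and its notation
from Section~\ref{sec:structure}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple. We write $N(Y)$ and $N[Y]$ for the open and
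closed neighborhoods of a vertex set $Y$, and we identify components with
their vertex sets. Two sets \emph{touch} if they intersect or are joined by an
edge. A path goes \emph{through} $J$ if its internal vertices lie in $J$. A
minor model $\eta$ assigns to each vertex $x$ of the minor its branch set
$\eta(x)$.

We fix the minor-closed class $\cG$. The problem is trivial if $\cG$ contains
all graphs or does not contain $K_1$. So let $h\ge1$ be the largest integer
with $K_h\in\cG$. The word \emph{bounded} always refers to a bound that depends
only on $\cG$.

\paragraph{Hidden sets and torsos.}
Let $U\subseteq V(G)$. Its vertices are \emph{hidden}, all other vertices are
\emph{exposed}, and the components of $G[U]$ are its \emph{chips}. We write
$\tor(G,U)$ for the torso of the exposed set. Two exposed vertices are adjacent
in it exactly when some path through $U$ joins them.

The set $U$ is \emph{admissible} if $\tor(G,U)\in\cG$. In that case every chip
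has at most $h$ neighbors. An admissible set is \emph{irredundant} if it has no
admissible proper subset. It is a \emph{solution} if all its chips induce
graphs in $\cH$. Solutions are the complements of $(\cG,\cH)$-modulators. By
heredity, every solution contains an irredundant solution.

\begin{lemma}[Torsos and minors]\label{lem:torso}
Let $\eta$ be a minor model of $G'$ in $G$, let $U\subseteq V(G)$, and let
$U'=\{x\mid \eta(x)\subseteq U\}$. Then $\tor(G',U')$ is a minor of
$\tor(G,U)$.
\end{lemma}
The proof is in Appendix~\ref{app}.

\paragraph{Boundaried graphs and representatives.}
An \emph{$s$-boundaried graph} is a graph with a hidden set and with $s$
boundary vertices numbered $1,\dots,s$. It is \emph{plain} if its hidden set
is empty. Two such graphs are \emph{compatible} if the same boundary numbers
are hidden in both. Their gluing $G_1\oplus G_2$ identifies equally numbered
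vertices. Compatible graphs $G_1$ and $G_2$ are \emph{equivalent} if, for every
compatible $F$, the hidden set of $G_1\oplus F$ is admissible exactly when that
of $G_2\oplus F$ is.

The class $\cG$ has finitely many excluded minors~\cite{RS04}. Admissibility
is therefore expressible in monadic second-order logic, and the standard
finite-state theorem applies.

\begin{proposition}[\cite{CE12}]\label{prop:finite}
For every $s$, the $s$-boundaried graphs fall into a finite number $\tau(s)$ of
equivalence classes.
\end{proposition}

\paragraph{Colorful minors.}
A \emph{$c$-colored graph} assigns to each vertex a subset of a fixed set of
$c$ colors. It is a \emph{colorful minor} of another $c$-colored graph if there
is a minor model $\eta$ such that, for every color of a vertex $x$, some vertex
of $\eta(x)$ has that color.

\begin{proposition}[\cite{PTW25}, building on \cite{RS10}]\label{prop:wqo}
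For every $c$, the $c$-colored graphs are well-quasi-ordered by the colorful
minor relation. Containment of a fixed $c$-colored graph as a colorful minor
can be tested in polynomial time.
\end{proposition}

\paragraph{Unbreakable bags.}
The adhesion of a tree decomposition is the largest intersection of two
adjacent bags.

\begin{proposition}[\cite{CKL21}]\label{prop:bag}
For fixed $h$, one can compute in polynomial time a tree decomposition of a
connected graph with adhesion at most $h$ and with the following property. For
every bag and every separation of order at most $h$, one side of the separation
contains at most $(h+1)^5$ vertices of the bag.
\end{proposition}

\section{Links and pins in irredundant sets}\label{sec:structure}

This section contains the combinatorial part of the proof. We bound trees of
links, analyze a single region through its minimum cut sequence, and then
combine the two results. The class $\cH$ plays no role here.

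\subsection{Basic definitions}

\begin{definition}[Links]
Let $C$ and $C'$ be distinct chips of $U$. A \emph{link} between them is a
triple $m=(S,K,S')$ of disjoint vertex sets such that:
\begin{enumerate}
\item $S\subseteq C$, $S'\subseteq C'$, and $|S|=|S'|\ge1$.
\item There are $|S|$ disjoint paths from $S$ to $S'$ through $K$.
\item The set $A_m=N(K)\setminus(S\cup S')$ is contained in $N(C)\cap N(C')$.
\end{enumerate}
We call $S$ and $S'$ the \emph{ends}, $K_m=K$ the \emph{interior}, and the
vertices of $A_m$ the \emph{apices} of $m$.
\end{definition}

\begin{definition}[Link trees]
A \emph{link tree} of $U$ is a tree whose nodes are distinct chips and whose
edges are links between the corresponding nodes, such that the sets
$S\cup K\cup S'$ of different links are disjoint.
\end{definition}

\begin{observation}\label{obs:links}
Let $m$ be a link between $C$ and $C'$ in a link tree. Every other chip that
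meets $N[K_m]$ is contained in $K_m$ and is not a node. No apex of $m$ lies in
the interior of a link of the tree.
\end{observation}

\begin{proof}
All hidden vertices of $N(K_m)$ lie in $C\cup C'$, so any other chip meeting
$N[K_m]$ lies in $K_m$. It is not a node, since every node contains an end.
If an apex of $m$ lay in $K_{m'}$, then $C$ and $C'$ would both meet
$N[K_{m'}]$. This forces $m'=m$, but $A_m\cap K_m=\emptyset$.
\end{proof}

\subsection{Combinatorial bound on the size of link trees}

\begin{theorem}[Bounded link trees]\label{thm:links}
There is a constant $L$, depending only on $\cG$, such that every link tree of
an irredundant set in any graph has at most $L$ nodes.
\end{theorem}

We need minor models that map designated cliques onto designated cliques. The
following lemma provides them. Its proof is in Appendix~\ref{app}.

\begin{lemma}[Rigid cliques]\label{lem:rigid}
Let $\Sigma_1,\Sigma_2,\dots$ be graphs with no $K_{h+1}$ minor. Suppose that
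each comes with an indexed family of ordered cliques $Q_C$, and that each index
$C$ has a label from a fixed finite set that determines $|Q_C|$. Then there are
$i<j$, a minor model $\eta$ of $\Sigma_i$ in $\Sigma_j$, and a label-preserving
injection $C\mapsto C^*$ with the following property. For all $C$ and $t$, the
$t$-th vertex of $Q_{C^*}$ lies in the branch set of the $t$-th vertex of $Q_C$.
\end{lemma}

\subsubsection{The skeleton of a link tree}

Consider a link tree of an admissible set $U$ in $G$, and let $T=\tor(G,U)$.
For a link $m$ at a node $C$, let $R_m(C)=N(C)\cap K_m$. By
Observation~\ref{obs:links}, $T$ is the union of the following graphs.
\begin{itemize}
\item The \emph{base} $B$. Its vertices are the exposed vertices outside all
interiors. It contains the edges of $G$ between them, and a clique on the
neighborhood of each chip that is neither a node nor inside an interior.
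\item For each link $m$, a graph $G_m$ on $(K_m\setminus U)\cup A_m$. It
contains the edges of $G$ between these vertices that meet $K_m$, and a clique
on the neighborhood of each chip inside $K_m$.
\item For each node $C$, the clique on $N(C)$.
\end{itemize}

Let $m=(S,K,S')$ join $C$ and $C'$. Each of its $|S|$ disjoint paths has a
subpath from $C$ to $C'$ whose internal vertices avoid both chips. The exposed
vertices of this subpath form a path in $G_m-A_m$ from $R_m(C)$ to $R_m(C')$.
We fix these $|S|$ disjoint paths and call them the \emph{rails} of $m$.

The \emph{skeleton} $\Sigma$ has the vertices of $B$ and one \emph{rail vertex}
for each rail. For a node $C$, let $Q_C$ consist of $N(C)\cap V(B)$ and the
rail vertices of the links at $C$. The edges of $\Sigma$ are those of $B$ and
those of the cliques on the sets $Q_C$. Contracting the rails shows that
$\Sigma$ is a minor of $T$. A rail vertex of $m$ belongs to $Q_C$ and $Q_{C'}$,
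belongs to no other such set, and has no neighbor outside $Q_C\cup Q_{C'}$.

Order each $Q_C$ arbitrarily. The \emph{label} of $C$ records $|Q_C|$ and the
following data for every link $m$ from $C$ to a node $C'$.
\begin{itemize}
\item The positions in $Q_C$ of the rail vertices and of the apices of $m$.
\item The equivalence class of the plain graph $G_m$ with boundary
$A_m\cup R_m(C)\cup R_m(C')$. The apices are numbered first, in the order of
$Q_C$.
\item The boundary numbers that belong to $R_m(C)$, and those that belong to
$R_m(C')$.
\end{itemize}
Chips have at most $h$ neighbors, so Proposition~\ref{prop:finite} shows that
there are finitely many labels.

\subsubsection{Stretching a link}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Suppose that there are irredundant sets $U_1,U_2,\dots$ with link trees of
strictly increasing size. Let $T_n$, $B_n$, and $\Sigma_n$ be their torsos,
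bases, and skeletons. Take $i<j$, $\eta$, and $C\mapsto C^*$ from
Lemma~\ref{lem:rigid}.

For each link $m$ of the $i$-th tree, choose one of its two nodes as its
\emph{owner}. If $C$ owns $m$, let $m^*$ be the link at $C^*$ whose rail
vertices have the same positions in $Q_{C^*}$ as those of $m$ have in $Q_C$.
The rail vertices of $m^*$ lie in the branch sets of the rail vertices of $m$,
one in each. In particular, the links $m^*$ are distinct.

Let $C'$ be the other node of $m$, and let $D$ be the other node of $m^*$. If
$D=E^*$ for a node $E$, then the rail vertices of $m$ lie in $Q_E$, and hence
$E=C'$. In this case $m$ is \emph{matched}. Otherwise $m$ is \emph{stretched}.

Some link is stretched. Indeed, $C$ and $C^*$ have the same degree, because
they have the same label. If all links were matched, the image of the $i$-th
tree would be closed under adjacency in the $j$-th tree. The two trees would
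then have the same size.

For each stretched link $m$, let $S'_m$ be its end in the node $C'$ that does
not own it. Obtain $U'$ from $U_i$ by removing all these ends. We show that
$U'$ is admissible, which contradicts irredundancy.

For a node $E$, obtain $N^\circ(E)$ from $N(E)$ by replacing $R_m(E)$ with
$S'_m$ for every stretched link $m$ with $S'_m\subseteq E$. Let $T^\circ$ be
the union of $B_i$, the graphs $G_m$, the cliques on the sets $N^\circ(E)$, and
the cliques on the sets
\[
 S'_m\cup A_m\cup R_m(C')\qquad\text{for all stretched links } m .
\]

\begin{claim}
The torso of the hidden set $U'$ is a subgraph of $T^\circ$.
\end{claim}

\begin{proof}
An edge of this torso that is not in $B_i$ or in some $G_m$ comes from a path
through $U'\cap E$ for a node $E$. Both ends of the path lie in $N(E)$ or in
removed ends contained in $E$. Suppose that the path meets $K_m$ for a
stretched link $m$ with $S'_m\subseteq E$. Since $N(K_m)$ is disjoint from
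$U'\cap E$, the path goes through $K_m$, and its ends lie in
$S'_m\cup A_m\cup R_m(E)$. If the path meets no such $K_m$, then its ends lie
in $N^\circ(E)$.
\end{proof}

\begin{claim}
$T^\circ\in\cG$.
\end{claim}

\begin{proof}
Each $G_m$ meets the rest of $T^\circ$ only in its boundary. The labels say
that $G_m$ and $G_{m^*}$ are equivalent. It therefore suffices to show that the
graph obtained from $T^\circ$ by replacing every $G_m$ with $G_{m^*}$ is a
minor of $T_j$.

The \emph{lift} of a vertex set of $\Sigma_j$ is obtained by replacing each
rail vertex with its rail. Lifting preserves disjointness, connectivity, and
adjacency. The lift of a vertex of $Q_D$ meets $N(D)$, for every node $D$ of
the $j$-th tree. We define the branch sets as follows.
\begin{itemize}
\item A vertex $x$ of $B_i$ is represented by the lift of $\eta(x)$.
\item A vertex of $G_{m^*}-A_{m^*}$ represents itself.
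\item Let $m$ be stretched, with owner $C$ and other node $C'$, and let $m^*$
join $C^*$ to $D$. Identify $S'_m$ with the set of rail vertices of $m$. For
$s\in S'_m$, the set $\eta(s)$ contains a rail vertex $s^*$ of $m^*$ and a
vertex $s^\dagger$ of $Q_{(C')^*}$. These are distinct, because $D\ne(C')^*$.
Take a path in $\eta(s)$ from $s^*$ to $s^\dagger$, delete $s^*$, and represent
$s$ by the lift of what remains.
\end{itemize}
In the third case, the second vertex of the path lies in $Q_{C^*}\cup Q_D$.
The only vertex of $Q_{C^*}$ in $\eta(s)$ is $s^*$, so it lies in $Q_D$.

The sets lifted in the first and third cases contain no rail vertex of any
link $m^*$. Hence all the branch sets are disjoint. The model $\eta$ realizes
the edges of $B_i$. The edges of $G_{m^*}$ are realized because every apex of
$m^*$ lies in the branch set of the corresponding apex of $m$.

For a node $E$, the branch set of every vertex of $N^\circ(E)$ meets $N(E^*)$.
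For a vertex of $B_i$, this is the conclusion of Lemma~\ref{lem:rigid}. For a
vertex of $R_m(E)$, the link $m$ is owned by $E$ or is matched, so $m^*$ is
incident with $E^*$. For a vertex $s\in S'_m$, it follows from the choice of
$s^\dagger$. Since $N(E^*)$ is a clique in $T_j$, the clique on $N^\circ(E)$ is
realized.

Finally, let $m$ be stretched. The branch sets for $S'_m$ meet $N(D)$, as noted
above. So do those for $A_m$ and $R_m(C')$, since
$A_{m^*}\cup R_{m^*}(D)\subseteq N(D)$. Thus the clique on $N(D)$ realizes the
remaining clique of $T^\circ$.
\end{proof}

The two claims show that $U'$ is admissible, which completes the proof.
\end{proof}

\subsection{The cut-sequence trichotomy}

Put $k=hL$. Let $Z$ be a union of chips of $U$ with $|N(Z)|\le k$. The
\emph{status} of a vertex is \emph{inner} if it lies in $Z$, \emph{rim} if it
lies in $N(Z)$, and \emph{outer} otherwise. Rim vertices are exposed, and every
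path from an inner to an outer vertex contains one.

For a connected set $J$, let $\In(J)$, $A(J)$, and $\Out(J)$ be the sets of
inner, rim, and outer vertices of $N(J)$. We call $J$ \emph{mixed} if $\In(J)$
and $\Out(J)$ are both non-empty. A \emph{crossing path} of $J$ goes from
$\In(J)$ to $\Out(J)$ through $J$. A \emph{cut} of $J$ is a subset of $J$ that
meets every crossing path, and $\lambda(J)$ is the minimum size of a cut. Since
$J\cap N(Z)$ is a cut, a mixed set satisfies $1\le\lambda(J)\le k$. We measure
a mixed set by the triple
\[
 \mu(J)=\bigl(|J\cap N(Z)|,\ -\lambda(J),\ |A(J)|\bigr),
\]
ordered lexicographically. It takes at most $(k+1)^3$ values.

\begin{lemma}[Cut-sequence trichotomy]\label{lem:tri}
Given $G$, a mixed set $J$, and the statuses of the vertices of $N(J)$, one can
compute in polynomial time a set $P(J)\subseteq J$ whose size is bounded in
terms of $\cG$ and $|N(J)|$. If $U$ is irredundant, then one of the following
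holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every mixed component $J'$ of $G[J\setminus P(J)]$ satisfies
$\mu(J')<\mu(J)$.
\item $P(J)\setminus U$ is a cut of $J$.
\item There is a link $(S,K,S')$ between a chip inside $Z$ and a chip outside
$Z$ such that $S\cup S'\subseteq P(J)$, and $K$ is the union of the components
of $G[J\setminus(S\cup S')]$ that are adjacent to both $S$ and $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda$, $\In$, $\Out$, and $A$ for the data of $J$. Put
$\tau=\tau(\lambda+|\Out|+|A|)$ and $r=h\tau+1$.

\medskip\noindent\emph{Step 1: The cut sequence.}
By Menger's theorem, there are $\lambda$ internally disjoint crossing paths,
which we call \emph{strands}. A minimum cut has exactly one vertex on each
strand. Write $S\le S'$ for minimum cuts if, on every strand, the vertex of $S$
is not after the vertex of $S'$.

Let $\near(S)$ be the set of vertices reachable from $\In$ inside
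$J\setminus S$. An internal vertex of a strand lies in $\near(S)$ exactly when
it comes before $S$. Consequently, if $S\le S'$, then $\near(S)$ avoids $S'$,
and so
\[
 \near(S)\subseteq\near(S')\quad\text{and}\quad
 \near(S)\cup S\subseteq \near(S')\cup S'.
\]
List all minimum cuts by brute force, and choose a maximal chain
$M_1<\dots<M_N$. For $0\le i<j\le N+1$, define
\[
 J(i,j)=\near(M_j)\setminus(\near(M_i)\cup M_i),
\]
where $\near(M_0)=M_0=\emptyset$ and $\near(M_{N+1})=J$.

\medskip\noindent\emph{Step 2: Choosing the pins.}
A \emph{slab} is a connected subset of $J$ that contains a minimum cut and is
adjacent to every vertex of $A$. The set $J$ itself is a slab. By maximality of
the chain, no set $J(i,i+1)$ contains a slab.

Put $i_0=0$. As long as possible, let $i_t$ be the least index such that
$J(i_{t-1},i_t)$ contains a slab. Choose such a slab $Y_t$ and a minimum cut
$S_t\subseteq Y_t$. It suffices to test the components of $J(i_{t-1},i_t)$, so
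this takes polynomial time. Let $s$ be the last value of $t$. The slabs
$Y_1,\dots,Y_s$ are disjoint, and $S_1<\dots<S_s$.

For every $t\in\{1,\dots,s\}$ with $t=1$ or $t\ge s-r$, put into $P(J)$ the
cuts $S_t$, $M_{i_t-1}$, and $M_{i_t}$, omitting $M_{N+1}$. Thus
$|P(J)|\le 3k(r+2)$.

A connected subset of $J\setminus P(J)$ lies between two consecutive selected
members of the chain, or before the first, or after the last. The sets
$J(i_{t-1},i_t-1)$, $J(i_t-1,i_t)$, and $J(i_s,N+1)$ contain no slab. Hence
\begin{equation}\label{eq:middle}
\text{if a slab avoids $P(J)$, then $s\ge r+2$ and the slab lies in
$J(i_1,i_{s-r})$.}
\end{equation}

\medskip\noindent\emph{Step 3: When the measure does not decrease.}
Suppose that (a) fails for a mixed component $J'$. Then $J'$ contains all rim
vertices of $J$. In particular, no vertex of $P(J)$ is a rim vertex, and
$A(J')\subseteq A$.

Consider a crossing path of $J$ and its vertices in $N(J)\cup P(J)$. Two
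consecutive ones are inner and outer, respectively. The subpath between them
contains a rim vertex, so it is a crossing path of $J'$. Thus every cut of $J'$
is a cut of $J$, and $\lambda(J')\ge\lambda$. Since $\mu(J')\ge\mu(J)$, we get
$\lambda(J')=\lambda$ and $A(J')=A$. Therefore $J'$ is a slab.

By \eqref{eq:middle}, all rim vertices of $J$ lie in $J(i_1,i_{s-r})$. The slab
$Y_1$ is joined to $\In$ by an initial part of a strand, and neither contains a
rim vertex. So $Y_1$ lies in a chip $C\subseteq Z$, and $A\subseteq N(C)$. In
the same way, the $r$ slabs $Y_{s-r+1},\dots,Y_s$ consist of outer vertices.

\medskip\noindent\emph{Step 4: A chip meets $h+1$ of the last $r$ slabs.}
Call this chip $C'$. It lies outside $Z$. A slab that meets $C'$ without being
contained in it contains a neighbor of $C'$. Hence $C'$ contains one of these
slabs, say $Y_t$, and $A\subseteq N(C')$.

Put $S=S_1$ and $S'=S_t$, and define $K$ as in (c). No component of $G[K]$ is
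adjacent to $\In$, as it would connect $\In$ to $S'$ while avoiding $S$.
Similarly, none is adjacent to $\Out$. Thus $N(K)\subseteq S\cup S'\cup A$. The
strands provide $\lambda$ disjoint paths from $S$ to $S'$ through $K$, and (c)
holds.

\medskip\noindent\emph{Step 5: No chip meets $h+1$ of the last $r$ slabs.}
Consider the $\tau+1$ cuts $S_{s-r+1},S_{s-r+1+h},\dots,S_s$. The part of a
strand between any two of them, including its ends, meets at least $h+1$ of the
slabs. It therefore contains an exposed vertex.

For each such cut $S$, let $G_S$ be the subgraph induced by
$(J\setminus\near(S))\cup\Out\cup A$. Its hidden vertices are those in
$U\setminus S$. Its boundary is $S\cup\Out\cup A$, with $S$ numbered in the
order of the strands. Let $G^S$ be obtained from $G$ by deleting the
non-boundary vertices of $G_S$, with the same boundary and with $S$ exposed.
Then $G^S\oplus G_S$ is the graph $G$ with hidden set $U\setminus S$.

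By Proposition~\ref{prop:finite}, two of these cuts $S<S'$ have equivalent
graphs $G_S$ and $G_{S'}$. The graph $G^S\oplus G_{S'}$ is a minor of $G$,
obtained by contracting the strands between $S$ and $S'$. Each contracted path
contains an exposed vertex. By Lemma~\ref{lem:torso}, the hidden set of
$G^S\oplus G_{S'}$ is admissible. By equivalence, $U\setminus S$ is admissible
in $G$. Irredundancy gives $S\cap U=\emptyset$, and (b) holds.
\end{proof}

\subsection{The bounded set of pins}

Put $a=h+1$, $q=(h+1)^5+1$, and $\Delta=q+h+ha$. Let $\Gamma$ be a graph and
let $\beta\subseteq V(\Gamma)$. We call the components of $\Gamma-\beta$
\emph{lobes}, and we assume that each has at most $a$ neighbors. Let $B_\beta$
be the torso of $\beta$. A vertex of $\beta$ is \emph{light} if its degree in
$B_\beta$ is at most $\Delta$.

\begin{observation}\label{obs:light}
If $|N(C)|\le h$ and $|C\cap\beta|\le q$, then all vertices of $C\cap\beta$ are
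light.
\end{observation}

\begin{proof}
A neighbor in $B_\beta$ of such a vertex either lies in $N[C]$ or is adjacent
to one of the at most $h$ lobes that meet $N(C)$.
\end{proof}

\begin{theorem}[Pins]\label{thm:pins}
There are a constant $p$, depending only on $\cG$, and a polynomial-time
algorithm that, given $\Gamma$ and $\beta$ as above, computes a set
$\Pi\subseteq V(\Gamma)\setminus\beta$ with the following properties.
\begin{enumerate}
\item Every lobe contains at most $p$ vertices of $\Pi$. For every light vertex,
the lobes adjacent to it contain at most $p$ vertices of $\Pi$ in total.
\item Let $U$ be an irredundant set of $\Gamma$ whose chips have at most $q$
vertices in $\beta$ each. Then every component of
$\Gamma-((\beta\cup\Pi)\setminus U)$ has at most $qL$ vertices in $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $U$ as in the second item, and let $v\in U\cap\beta$. We first describe a
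construction that has access to $U$.

\medskip\noindent\emph{The construction.}
We maintain a set $P$ of pins, initially empty, and a link tree, initially
consisting of the chip of $v$. Let $Z$ be the union of its nodes. Statuses refer
to the current $Z$. A vertex is \emph{frozen} if it lies in the interior of a
link of the tree.

A \emph{round} treats each mixed component of $\Gamma-(\beta\cup P)$ that has
no frozen vertex. To \emph{treat} $J$, we add $P(J)$ to $P$ and act on an
outcome of Lemma~\ref{lem:tri} that holds.
\begin{itemize}
\item In outcome (a), we treat every mixed component of
$\Gamma[J\setminus P(J)]$.
\item In outcome (b), we are finished with $J$.
\item In outcome (c), we add the link and the new chip to the tree, abandon the
round, and start a new one.
\end{itemize}
The construction stops when a round is completed.

The neighborhood of each interior lies in $\beta\cup P$. So a component of
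$\Gamma-(\beta\cup P)$ is either entirely frozen or has no frozen vertex. A new
link lies in a treated set, which avoids all earlier interiors and ends. Hence
we always have a link tree. By Theorem~\ref{thm:links}, there are at most $L$
rounds and $|N(Z)|\le k$ throughout.

Every mixed set contains a rim vertex, so there are at most $k$ mixed
components at any time. The recursion within a round has depth at most
$(k+1)^3$. Thus boundedly many sets are treated. Each treated set has at most
$a+|P|$ neighbors, so $|P|$ stays bounded by induction on the number of
treatments.

\begin{claim}\label{claim:seal}
At the end, every path from $v$ to $\beta\setminus Z$ contains an exposed
vertex of $\beta\cup P$.
\end{claim}

\begin{proof}
We first show that every crossing path of a set $J$ treated in the last round
contains an exposed pin. In outcome (b) this is immediate. In outcome (a), a
crossing path that avoids $P(J)\setminus U$ has no rim vertex in $P(J)$. As in
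Step~3 above, it contains a crossing path of a mixed component of
$\Gamma[J\setminus P(J)]$. We conclude by induction on $\mu$.

Let $P_0$ be the set of pins at the start of the last round. Suppose that a path
violates the claim, and consider its non-frozen vertices in $\beta\cup P_0$.
They are hidden, so none is a rim vertex. The first is inner and the last is
outer. Hence there are two consecutive ones, $x$ and $y$, with $x$ inner and
$y$ outer.

By Observation~\ref{obs:links}, the neighbors of an interior are not frozen. So
the subpath from $x$ to $y$ goes through a single interior or through a single
non-frozen component of $\Gamma-(\beta\cup P_0)$. The first case is impossible,
since every neighbor of an interior is an inner or a rim vertex. In the second
case the subpath is a crossing path of a treated set, and it contains an exposed
pin. This is a contradiction.
\end{proof}

\noindent\emph{Removing the access to $U$.}
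The union of $Z$ with the interiors is connected, and the interiors avoid
$\beta$. Therefore $Z\cap\beta$ is connected in $B_\beta$, and every lobe that
meets $Z$ is adjacent to $Z\cap\beta$. In particular, every mixed component
lies in a lobe adjacent to $Z\cap\beta$.

The set $Z\cap\beta$ contains $v$ and consists of at most $qL$ vertices, all
light by Observation~\ref{obs:light}. There are boundedly many connected sets
of this kind in $B_\beta$. The construction needs only the following
information about $U$.
\begin{itemize}
\item At the start of a round, it needs $Z\cap\beta$ and the statuses of the
pins and of the neighbors of $Z\cap\beta$ in $B_\beta$.
\item After adding $P(J)$, it needs the statuses of the new pins, the outcome
that holds, and in outcome (c) the two ends.
\end{itemize}
Each of these questions has boundedly many possible answers.

For every light vertex $v$, we simulate the construction on all sequences of
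answers. A simulation treats only sets in lobes adjacent to its guess for
$Z\cap\beta$. It is discarded if its answers are inconsistent or if it exceeds
one of the bounds above. Let $\Pi(v)$ be the union of the pins of all these
simulations, and let $\Pi=\bigcup_v\Pi(v)$. Each $\Pi(v)$ has bounded size and
is computed in polynomial time.

For the first item, suppose that a lobe adjacent to a light vertex $u$ meets
$\Pi(v)$. Then $B_\beta$ has a path from $u$ to $v$ with at most $qL+1$
vertices, all light. For a given $u$, this holds for boundedly many $v$.
Moreover, every lobe that meets $\Pi$ is adjacent to a light vertex. This gives
the constant $p$.

For the second item, a component that meets $\beta$ contains a vertex
$v\in U\cap\beta$. One simulation for $v$ receives the true answers. By
Claim~\ref{claim:seal}, all vertices of the component in $\beta$ lie in its
final set $Z$, and $|Z\cap\beta|\le qL$.
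\end{proof}

\section{Application: a polynomial-time algorithm for modulators}
\label{sec:algorithm}

We first solve the problem when the permitted chips are described by boundedly
many vertex sets. We then use the pins to reduce the general problem to that
case.

\subsection{Chips from boundedly many prescribed sets}

\begin{lemma}[Prescribed sets]\label{lem:colors}
For every fixed $c$, there is a polynomial-time algorithm that, given a graph
$\Gamma$ and sets $V_1,\dots,V_c\subseteq V(\Gamma)$, finds an admissible set
each of whose chips lies in some $V_i$, or reports that none exists.
\end{lemma}

\begin{proof}
Give a vertex color $i$ if it does not belong to $V_i$. We seek an admissible
set $U$ in which every chip misses some color.

Suppose that $U$ exists and that $\eta$ is a model of a colorful minor. The set
$U'=\{x\mid\eta(x)\subseteq U\}$ is admissible by Lemma~\ref{lem:torso}. The
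branch sets of a chip of $U'$ lie in a single chip of $U$, so every chip of
$U'$ misses a color. Thus the yes-instances are closed under colorful minors.
By Proposition~\ref{prop:wqo}, they have finitely many obstructions and can be
recognized in polynomial time.

To find $U$, go through the vertices and remove each from all the sets $V_i$
whenever the answer remains yes. Every vertex that is kept belongs to every
remaining feasible set. Hence the final union of the sets $V_i$ is feasible.
\end{proof}

\subsection{Tables and replacement}

From now on, $G$ is the input graph. Define the constants
\[
 b=a+ah+p,\qquad \ell=(qL+1)(p+1),\qquad \Delta'=\Delta+a+p,\qquad
 b'=\max\{b,\ell\Delta'\}.
\]
For each $s\le b'$, fix a list containing one plain $s$-boundaried graph from
every equivalence class that has one. We call these graphs \emph{contexts}.

Let $Y\subseteq V(G)$ have at most $b'$ neighbors, and fix a numbering of
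$N(Y)$. For a context $F$ with $|N(Y)|$ boundary vertices, a
\emph{$(Y,F)$-solution} is a solution $U\subseteq Y$ of $G[N[Y]]\oplus F$. A
\emph{table} for $Y$ stores one $(Y,F)$-solution for every context $F$ that
admits one. A \emph{family} is a collection of pairwise non-touching sets whose
tables are known.

\begin{lemma}[Merging tables]\label{lem:merge}
Suppose that we are given $Y$, a context $F$, boundedly many families of
subsets of $Y$, and a set $U_0\subseteq Y$ whose components lie in $\cH$. Call a
$(Y,F)$-solution $U$ \emph{covered} if there are pairwise non-touching members
$Y_1,\dots,Y_t$ of the families such that every $N(Y_i)$ is disjoint from $U$
and every chip of $U$ lies in $U_0$ or in some $Y_i$. In polynomial time, we can
find a $(Y,F)$-solution or conclude that no covered one exists.
\end{lemma}

\begin{proof}
Let $\Gamma=G[N[Y]]\oplus F$. For each family and each index $f$, take the union
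of the solutions that its members store for their $f$-th contexts. Apply
Lemma~\ref{lem:colors} to $\Gamma$, these unions, and $U_0$. There are boundedly
many sets, and the components of each lie in $\cH$. By heredity, any output is
a $(Y,F)$-solution.

Suppose that $U$ is covered. Since $N(Y_1)$ is exposed,
\[
 \tor(\Gamma,U)=\tor(G[N[Y_1]],U\cap Y_1)\oplus\tor(\Gamma-Y_1,U\setminus Y_1).
\]
Let $F_1$ be the context equivalent to the second term. Then $U\cap Y_1$ is a
$(Y_1,F_1)$-solution, so the table of $Y_1$ has an entry for $F_1$. Replacing
$U\cap Y_1$ by this entry keeps $U$ admissible and keeps every $N(Y_i)$ exposed.
Repeat this for $Y_2,\dots,Y_t$. Every chip of the resulting set lies in one of
the prescribed sets, so Lemma~\ref{lem:colors} produces an output.
\end{proof}

\subsection{The dynamic programming algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{piece} is a connected set of $G$ with at most $b$ neighbors. A piece is
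determined by its neighborhood and one of its vertices, so there are
polynomially many. We compute their tables in order of increasing size.

This suffices, because the components of $G$ are pieces. We finish by applying
Lemma~\ref{lem:merge} to $Y=V(G)$, with the empty graph as context,
$U_0=\emptyset$, and the family of components. In that application every
solution is covered.

Fix a piece $I$ and a context $F$, and let $\Gamma=G[N[I]]\oplus F$. Assume
that the tables of all smaller pieces are known.

\medskip\noindent\emph{Step 1: The bag and the pins.}
Apply Proposition~\ref{prop:bag} to $G[N[I]]$ with $N(I)$ completed to a
clique, and choose a bag containing $N(I)$. Obtain $\beta$ by adding to this bag
all vertices of $F$ and one vertex of $I$. Every lobe of $\Gamma-\beta$ is a
proper subset of $I$ and has at most $a$ neighbors.

If $C\subseteq I$ has at most $h$ neighbors, then the separation with separator
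$N(C)$ shows that
\begin{equation}\label{eq:unbreakable}
 |C\cap\beta|\le q\quad\text{or}\quad |(\beta\cap I)\setminus C|\le q .
\end{equation}
Compute $\Pi$ by Theorem~\ref{thm:pins}.

\medskip\noindent\emph{Step 2: Solutions with few chips meeting the bag.}
Let $Y\subseteq I$ satisfy $N(Y)\subseteq\beta\cup\Pi$ and $|N(Y)|\le b'$, and
let $F'$ be a context for $Y$. We show how to find a $(Y,F')$-solution whenever
there is one in which at most $\ell$ chips meet $\beta$.

Try every union $U_0$ of at most $\ell$ pairwise non-touching connected subsets
of $Y$ that meet $\beta$, have at most $h$ neighbors each, and induce graphs in
$\cH$. There are polynomially many choices. This is the only use of the oracle.

Each component of $G[Y\setminus(\beta\cup N[U_0])]$ lies in a lobe $D$. Its
neighbors lie in $N(D)$, in $\Pi\cap D$, or in $N(U_0)\cap D$. A component of
$G[U_0]$ with a neighbor in $D$ contains a vertex of $N(D)$, so there are at
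most $a$ such components. The number of neighbors is therefore at most
$a+p+ah=b$.

The components of $G[Y\setminus(\beta\cup N[U_0])]$ are thus pieces smaller
than $I$, and they form a family. Apply Lemma~\ref{lem:merge} to this family and
$U_0$. A solution whose chips meeting $\beta$ have union $U_0$ is covered, as
required.

\medskip\noindent\emph{Step 3: Candidate regions.}
Let $B^+$ be the torso of $\beta\cup\Pi$ in $\Gamma$. A \emph{seed} is a
connected set in $B^+$ of at most $\ell$ vertices, all belonging to $I$ and all
of degree at most $\Delta'$ in $B^+$. Its \emph{region} consists of the seed and
the components of $\Gamma-(\beta\cup\Pi)$ adjacent to it.

The neighbors of a region are the neighbors of its seed in $B^+$, so there are
at most $b'$ of them. A region has at most $\ell$ vertices in $\beta$. Hence
Step~2 computes its entire table.

Two regions touch only if their seeds touch in $B^+$. Every vertex lies in
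boundedly many seeds, so every region touches boundedly many others. A greedy
coloring divides the regions into boundedly many families. We add one more
family, consisting of the components of $\Gamma-(\beta\cup\Pi)$. These are
pieces smaller than $I$.

\medskip\noindent\emph{Step 4: Computing the entry.}
Run Step~2 on $(I,F)$. Also apply Lemma~\ref{lem:merge} to $(I,F)$ with
$U_0=\emptyset$ and the families from Step~3. Store any solution that is found.

\medskip\noindent\emph{Correctness and running time.}
Suppose that an $(I,F)$-solution exists, and choose one, $U$, that is
irredundant in $\Gamma$. If some chip has more than $q$ vertices in $\beta$,
then at most $q+1\le\ell$ chips meet $\beta$, by \eqref{eq:unbreakable}. In this
case Step~2 finds a solution.

Otherwise, consider the components of $\Gamma-((\beta\cup\Pi)\setminus U)$. They
lie in $I$, are pairwise non-touching, have exposed neighborhoods, and contain
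all chips of $U$. It remains to check that each such component $Y$ is a member
of a family from Step~3.

If $Y$ avoids $\beta\cup\Pi$, then it belongs to the last family. So suppose
that $Y_0=Y\cap(\beta\cup\Pi)$ is non-empty. This set is connected in $B^+$. By
Theorem~\ref{thm:pins}, it has at most $qL$ vertices in $\beta$. These vertices
are hidden, and hence light by Observation~\ref{obs:light}. The vertices of
$Y_0\cap\Pi$ lie in lobes adjacent to them, or in a single lobe if there are
none. The first item of Theorem~\ref{thm:pins} gives $|Y_0|\le\ell$.

In $B^+$, a light vertex has degree at most $\Delta+p$, and a vertex of $\Pi$
has degree at most $a+p$. Therefore $Y_0$ is a seed and $Y$ is its region. Thus
$U$ is covered, and Lemma~\ref{lem:merge} finds a solution.

There are polynomially many pieces and boundedly many contexts, and each step
takes polynomial time. This proves the theorem.
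\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

For a fixed minor-closed class of torsos, finding a modulator to a hereditary
class reduces in polynomial time to recognizing that class. We close with three
questions.

\begin{enumerate}
\item \textbf{Fixed-parameter tractability without definability.}
Suppose that $\cH$ is hereditary and closed under disjoint union, and that
vertex deletion to $\cH$ is fixed-parameter tractable. Can the exponent in
Theorem~\ref{thm:main} be made independent of $\cG$? Fomin et
al.~\cite{FGMT25} conjecture this for CMSO-definable classes. Our algorithm
finds groups of linked chips by brute force, so it does not address the
question.

\item \textbf{Explicit bounds for link trees.}
Our proof gives no estimate for $L$. Can $L$ be computed from the excluded
minors of $\cG$? An explicit value for graphs on a fixed surface would already
be useful.

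\item \textbf{Other classes of torsos.}
Both Theorem~\ref{thm:links} and Lemma~\ref{lem:colors} use contraction and
well-quasi-ordering. For which classes closed under topological minors does
Theorem~\ref{thm:main} remain true?
\end{enumerate}

\appendix
\section{Deferred proofs}\label{app}

\subsection{Torsos and minors}

\begin{proof}[Proof of Lemma~\ref{lem:torso}]
For $x\notin U'$, the sets $\eta(x)\setminus U$ are non-empty and disjoint. Each
is connected in $\tor(G,U)$, since the hidden stretches of a path in $\eta(x)$
become torso edges.

Suppose that $x$ and $y$ are adjacent in $\tor(G',U')$. Then $G$ has a path from
$\eta(x)$ to $\eta(y)$ whose internal vertices lie in branch sets of vertices of
$U'$, and hence in $U$. Extend it inside $\eta(x)$ and $\eta(y)$ until each end
first reaches an exposed vertex. This gives an edge of $\tor(G,U)$ between
$\eta(x)\setminus U$ and $\eta(y)\setminus U$.
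\end{proof}

\subsection{Rigid cliques}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Every $Q_C$ has at most $h$ vertices. For each index $C$, add a new clique $W_C$
consisting of $h$ blocks of $h+1$ vertices. Join the $t$-th vertex of $Q_C$ to
all vertices of the $t$-th block. Give all old vertices one common color. Color
each new vertex by its position in $W_C$ together with the label of $C$.

By Proposition~\ref{prop:wqo}, there are $i<j$ such that the $i$-th extended
graph is a colorful minor of the $j$-th. Fix a model. Each $W_D$ is attached to
the old graph only at the clique $Q_D$. Hence the branch sets that contain old
vertices, when restricted to their old vertices, remain connected and retain
their adjacencies in $\Sigma_j$. The branch set of an old vertex contains an old
vertex by its color. Restricting these branch sets gives a model $\eta$ of
$\Sigma_i$ in $\Sigma_j$.

Fix an index $C$ of $\Sigma_i$. Since $\Sigma_j$ has no $K_{h+1}$ minor, some
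branch set of $W_C$ contains no old vertex. It lies in a clique $W_{C^*}$, and
its color shows that $C$ and $C^*$ have the same label. Every other branch set
of $W_C$ is adjacent to it and so meets $W_{C^*}\cup Q_{C^*}$. At most $h$ of
them meet $Q_{C^*}$, and the others lie inside $W_{C^*}$.

In particular, every block of $W_C$ has a branch set inside $W_{C^*}$. The
branch set of each vertex of $Q_C$ is adjacent to one of these and contains an
old vertex. It therefore meets $Q_{C^*}$. Since $|Q_C|=|Q_{C^*}|$, these branch
sets use all of $Q_{C^*}$, one vertex each.

It follows that all branch sets of $W_C$ lie in $W_{C^*}$. They fill it, one
vertex each, and the colors force equal positions. Thus $C\mapsto C^*$ is
injective. Finally, the branch set of the $t$-th vertex of $Q_C$ avoids
$W_{C^*}$ and is adjacent to its $t$-th block. So it contains the $t$-th vertex
of $Q_{C^*}$.
\end{proof}

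\end{document}
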